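\documentclass[12pt,aps,floats,amssymb,tightenlines]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\cP}{{\cal P}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\lem}[1]{\medskip\noindent{\em Lemma #1:}}
\newcommand{\pf}{\smallskip\noindent{\em Proof:} }

\begin{document}

\title{Instability of the negative mass Weyl naked singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the static, axially symmetric, asymptotically flat vacuum
spacetimes generated by a finite rod with an arbitrary smooth negative mass
density, and prove that all of them are linearly unstable. This infinite
dimensional family contains the negative mass Schwarzschild solution, whose
instability was found by Gleiser and Dotti, its Erez-Rosen multipole
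deformations, and every Zipoy-Voorhees metric of negative mass. In place of
separation of variables we use a variational principle with an indefinite
kinetic energy. It yields a sequence of exponentially growing modes with
unbounded growth rates. The modes are smooth, are not pure gauge, decay
exponentially at infinity, and are uniformly bounded relative to the
background all the way to the singularity.
\end{abstract}

\maketitle

\section{Introduction: negative mass without spherical symmetry}

The positive mass theorem forbids regular isolated systems of negative mass,
but Einstein's equations admit many nakedly singular ones. Cosmic censorship
suggests that they should not appear as equilibrium states, and a way to
test this is to study their stability. For the negative mass Schwarzschild
solution the question was raised in \cite{ghi}. Gleiser and Dotti \cite{gd}
answered it by exhibiting, for each harmonic $\ell\geq2$, a growing mode that
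is uniformly small compared with the background. They later showed that
generic initial data excite these modes \cite{dg}. Growing modes were also
found after adding a cosmological constant, charge or rotation
\cite{cc,dgp,kerr}, and for an infinite line source \cite{lc}. A review is
given in \cite{rev}.

In all these cases the perturbation equations separate into ordinary
differential equations. Separability is exceptional, and this leaves open
whether the instability survives a static deformation of the source.
Continuity does not settle the matter: as shown in \cite{gd}, a static
multipole alters the singularity itself, so it is never a small perturbation
there. It was argued in \cite{gd} that the deformed spacetimes should be
regarded as unstable, on the grounds that the boundary conditions could then
be relaxed.

Here we prove that no relaxation is needed, and that the deformation need not
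be small. We treat all Weyl solutions whose source is a finite rod of smooth
negative density. In Section \ref{eqs} their axially symmetric perturbations
are reduced to an elliptic system and one extra equation. In Section
\ref{var} the system is given a variational form that includes a degree of
freedom living on the singularity. In Section \ref{time} we show that the
extra equation then holds automatically, and we find the behavior of the
solutions near the singularity. The main result is proved in Section
\ref{us}: {\em every} spacetime in the family has infinitely many bounded
unstable modes, with arbitrarily large growth rates. Earlier work is discussed
in Section \ref{comp}, and the scope of the result in Section \ref{cc}.

\section{Perturbation equations for the Weyl solutions}\label{eqs}

\subsection{The background}

The Weyl metrics \cite{exact} have the form
\begin{equation}\label{weyl}
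g=-e^{2U}dt^2+e^{-2U}\left[e^{2k}(d\rho^2+dz^2)+\rho^2d\phi^2\right].
\end{equation}
We regard $(\rho,z,\phi)$ as cylindrical coordinates in a Euclidean
$\mathbb R^3$, with radius $r$, gradient $\nabla$ and Laplacian $\Delta$.
Subscripts $\rho,z$ on functions denote derivatives, and superscripts denote
vector components. Units are chosen so that the {\em rod} is $\rho=0$,
$|z|\leq1$. By the {\em axis} we mean $\rho=0$, $|z|>1$. The mass density is
$\delta(z)/2$, where
\begin{equation}\label{hyp}
\delta\in C^\infty[-1,1],\qquad \delta<0\ \text{ on }[-1,1].
\end{equation}
With $R'=\sqrt{\rho^2+(z-z')^2}$, the solution is
\begin{equation}\label{Uk}
U=-\frac12\int\frac{\delta(z')}{R'}dz',\qquad
k=-\frac14\iint\delta(z')\delta(z'')\frac{1-\cos\vartheta}{(z'-z'')^2}\,dz'dz'',
\end{equation}
where $\vartheta$ is the angle subtended at $(\rho,z)$ by the points $z',z''$
of the rod. The formula for $k$ is the bilinear extension of the classical
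two particle solution. The metric is smooth on the axis and asymptotically
flat, with mass $\frac12\int\delta\,dz<0$. The choice $\delta=-1$ is the
negative mass Schwarzschild solution. Constant $\delta$ gives the
Zipoy-Voorhees metrics \cite{zv}, and $\delta=-1+\epsilon P_\ell(z)$,
$|\epsilon|<1$, gives the Erez-Rosen deformations \cite{er}.

We extend $\delta$ by zero and put
\begin{equation}
\gamma=\ln\rho-U,\quad W=e^{2k-4U},\quad e^{2\nu}=\rho^2W,\quad
a=1-\delta,\quad \alpha=a^2-1 .
\end{equation}
Thus $\alpha>0$ on the closed rod and $\alpha=0$ on the axis. The measure
$dc=\frac12d\delta$ has a smooth density on $(-1,1)$ and atoms at $\pm1$. For
$Z$ continuous on $[-1,1]$ we define $\Gamma_Z=\int Z(z')\,dc(z')/R'$. Then
\begin{equation}
\gamma_z=\Gamma_1,\qquad \rho\gamma_\rho=1-\int\frac{z-z'}{R'}\,dc(z').
\end{equation}
Let $R_\pm$ be the Euclidean distances to the ends $z=\pm1$, let
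$R=\min R_\pm$, and let $\dd$ be the distance to the rod. On bounded sets the
formulas above give
\begin{equation}\label{bg1}
\rho\gamma_\rho\lesssim1,\quad |\rho\gamma_\rho-a|\lesssim\rho/R,\quad
|\gamma_z|\lesssim R^{-1}+|\ln\dd|,\quad |\nabla U|+|\nabla\ln W|\lesssim 1/\dd .
\end{equation}
For large $r$, $1-W=O(r^{-1})$ and $\nabla U=O(r^{-2})$. The sign of $\delta$
implies $U_\rho\leq0$, $k\leq0$ and $U\geq\frac12\min|\delta|\ln(1+1/\dd)$.
Hence, everywhere,
\begin{equation}\label{bg2}
\rho\gamma_\rho\geq1,\qquad 0<W\leq\min(1,\dd^\beta),\qquad \beta=2\min|\delta|>0 .
\end{equation}
Near an interior point of the rod, for smooth $Z$, we have the usual
expansions of a line potential,
\begin{equation}\label{bg3}
\Gamma_Z\simeq-Z\delta_z\ln\rho+f_1(z),\qquad \rho\gamma_\rho\simeq a,\qquad
\ln W\simeq2\alpha\ln\rho+f_2(z).
\end{equation}
Here $f_1,f_2$ are smooth. The errors, and their derivatives under
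$\rho\partial_\rho$ and $\partial_z$, are $O(\rho^2)$ up to powers of $\ln\rho$.

\subsection{Axially symmetric perturbations}

A metric $e^{-2\gamma}\hat g+e^{2\gamma}d\phi^2$ is Ricci flat if and only if
${\rm Ric}[\hat g]=2\,d\gamma\otimes d\gamma$ and $\Box_{\hat g}\gamma=0$
\cite{red}. For (\ref{weyl}),
$\hat g=-\rho^2dt^2+e^{2\nu}(d\rho^2+dz^2)$. In terms of
$D=\partial_\rho-i\partial_z$ and $\bar D=\partial_\rho+i\partial_z$ the
background equations are
\begin{equation}\label{bgeq}
\Delta\gamma=0,\qquad D\nu=\rho(D\gamma)^2,\qquad \bar DD\nu=-|D\gamma|^2 .
\end{equation}
For $\kappa>0$ we consider the perturbation
\begin{equation}\label{pert}
\begin{split}
\gamma&\to\gamma+\epsilon e^{\kappa t}q,\\
\hat g&\to\hat g+2\epsilon e^{\kappa t}\rho^2\left[-n\,dt^2
+\kappa^{-1}(A^\rho d\rho+A^zdz-dn)\,dt+W\sigma(d\rho^2+dz^2)\right],
\end{split}
\end{equation}
where $q,\sigma,n$ and the vector $A$ depend on $(\rho,z)$. The function $n$
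is arbitrary, since it is generated by
$t\to t+\epsilon e^{\kappa t}n/\kappa$. We introduce an auxiliary function
$\omega$, write $\Omega=\rho\omega$ and $\Phi=(\sigma,\omega)$, and define
\begin{equation}
\cP A=\tfrac12\left(A^\rho_\rho+A^z_z+2A^\rho/\rho,\ A^\rho_z-A^z_\rho\right).
\end{equation}
The system that we shall solve is
\begin{gather}
\Omega_z=\sigma-\rho\sigma_\rho-2\rho\gamma_\rho q,\qquad
\Omega_\rho=\rho\sigma_z+2\rho\gamma_zq,\label{C}\\
\cP A=\kappa^2W\Phi,\label{P}\\
\Delta q=f,\qquad f:=\kappa^2Wq-A\cdot\nabla\gamma .\label{Q}
\end{gather}
These equations are elliptic in $\Phi$, $A$ and $q$ respectively, so their
distributional solutions are smooth for $\rho>0$. With
${\bf A}=A^\rho-iA^z$, we set
\begin{equation}\label{F}
G=\tfrac12\rho D{\bf A}+(1-\rho D\nu){\bf A},\qquad
F=G-D\sigma+2\rho\,D\gamma\,Dq .
\end{equation}

\lem{1} For any solution of (\ref{C})-(\ref{Q}), $F$ is a holomorphic
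function of $\rho+iz$. If $F=0$, then (\ref{pert}) solves the linearized
vacuum equations for $\rho>0$.

\pf Take $n=0$ and omit the factor $\epsilon e^{\kappa t}$. The lapse is
$\rho$ and the shift vector is $A/(\kappa W)$. The normal derivative of
$\gamma$ is $\gamma_\perp=f/(\kappa\rho W)$, so (\ref{Q}) is the wave
equation for $\gamma$. To first order in the extrinsic curvature $K$ of the
slices, the other field equations are
\begin{align*}
{\rm Scal}&=2|d\gamma|^2,& {\rm div}K-d\,{\rm tr}K&=2\gamma_\perp d\gamma,\\
\partial_t{\rm tr}K&={\rm tr}\,{\rm Hess}\,\rho,&
\partial_tK^{TF}&=({\rm Hess}\,\rho+2\rho\,d\gamma\otimes d\gamma)^{TF},
\end{align*}
where all operations refer to the two dimensional slice metric and $TF$ means
trace free part. The first equation linearizes to
$\bar DD\sigma=-2\nabla\gamma\cdot\nabla q$, which is the integrability
condition of (\ref{C}). The first component of (\ref{P}) says that
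${\rm tr}K=0$. This gives the third equation, because $\rho$ is harmonic in
every metric conformal to $d\rho^2+dz^2$. The components of $K$ satisfy
$K_{\rho\rho}-iK_{\rho z}=-G/\kappa$. Hence the fourth equation is $F=0$, and
the second is
\begin{equation}\label{mom}
\bar DG=-2\rho f\,D\gamma .
\end{equation}

To check (\ref{mom}), identify $\Phi$ with $\sigma+i\omega$. Then (\ref{C})
and (\ref{P}) read $D\Phi=\bar\Phi/\rho-2qD\gamma$ and
$\bar D{\bf A}+({\bf A}+\bar{\bf A})/\rho=2\kappa^2W\Phi$. With (\ref{bgeq})
they give
\begin{align*}
\bar D(\tfrac12\rho D{\bf A})&=\kappa^2D(\rho W\Phi)-{\rm Re}\,\bar D{\bf A},\\
D(\rho W\Phi)&=2\rho W(\Phi D\nu-qD\gamma)-2iW\omega,\\
\bar D[(1-\rho D\nu){\bf A}]&=\bar D{\bf A}-2\kappa^2\rho W\Phi D\nu
+2\rho(A\cdot\nabla\gamma)D\gamma .
\end{align*}
Since ${\rm Im}\,\bar D{\bf A}=2\kappa^2W\omega$, equation (\ref{mom})
follows. Finally, $\Delta\gamma=0$ and the integrability condition give
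$\bar D(-D\sigma+2\rho D\gamma Dq)=2\rho\,\Delta q\,D\gamma$. Therefore
$\bar DF=0$. $\Box$

\medskip
A translation along $z$ with amplitude $e^{\kappa t}$ gives the pure gauge
solution
\begin{equation}\label{tr}
q=\gamma_z,\qquad \sigma=\nu_z,\qquad \Omega=1-\rho\nu_\rho,\qquad
A=\kappa^2We_z,
\end{equation}
for which $F=0$ and $\Omega\to-\alpha$ as $\rho\to0$. We shall let each point
of the rod slide by its own amount $Z(z)$. Accordingly, $q$ will have the
singular part $\Gamma_Z$, and $\Omega$ will have the boundary value
$-\alpha Z$. The singular part is removed in Section \ref{us} by a change of
gauge.

\section{A variational formalism}\label{var}

All fields are real and axially symmetric. Let $H=L^2(\rho\,d\rho\,dz)$, with
product $\ip{\cdot}{\cdot}$ and norm $\|\cdot\|$. Let $\cV$ be the completion
of the smooth, compactly supported vector fields $B^\rho e_\rho+B^ze_z$ on
$\mathbb R^3$ in the norm
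$\|\nabla B\|^2=\|\nabla B^\rho\|^2+\|\nabla B^z\|^2+\|B^\rho/\rho\|^2$.
We denote by $H_s$ and $\cV_s$ the spaces of fields that lie in $H$ and $\cV$
after multiplication by $(1+r^2)^{s/2}$, and by $\|\cdot\|_s$ the norm of
$H_s$. Sobolev spaces are written $H^m$. If $\theta=\theta(\rho)$ vanishes at
$\rho=0$, integration by parts gives
\begin{equation}\label{det}
\iint\theta\,(B^\rho_\rho B^z_z-B^\rho_zB^z_\rho)\,d\rho\,dz
=-\iint\theta_\rho B^\rho B^z_z\,d\rho\,dz .
\end{equation}

\lem{2} There is an $s\in(0,1/4)$ such that $\cP:\cV_{s'}\to H_{s'}\times H_{s'}$
is an isomorphism for $s'=0,\pm s$.

\pf Replace the coefficient $2$ of $A^\rho/\rho$ in $\cP$ by
$\lambda\in[1,2]$. By (\ref{det}),
\[
4\|\cP_\lambda B\|^2=\|\nabla B^\rho\|^2+\|\nabla B^z\|^2+\lambda^2\|B^\rho/\rho\|^2
+2(\lambda-1)\ip{B^\rho/\rho}{B^z_z}\geq\tfrac12\|\nabla B\|^2 .
\]
For $\lambda=1$ this is the div-curl system of $\mathbb R^3$, which is onto.
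The method of continuity gives the claim for $s'=0$. By Hardy's inequality,
conjugation with $(1+r^2)^{\pm s/2}$ changes $\cP$ by an operator of norm
$O(s)$. $\Box$

\medskip
We fix this $s$ and solve (\ref{C}) by duality. By (\ref{bg1}) and the Hardy
and Sobolev inequalities, $B\mapsto B\cdot\nabla\gamma$ is bounded from
$\cV_{s'}$ to $H_{s'}$. At fixed $\rho$ we have
$\|B^\rho_z\|_{H^{-1/4}}\leq\|B^\rho\|_{L^2}^{1/4}\|B^\rho_z\|_{L^2}^{3/4}$,
so H\"older's inequality gives
\begin{equation}\label{quarter}
\int_0^1\|B^\rho_z(\rho,\cdot)\|_{H^{-1/4}(\mathbb R)}\,d\rho\lesssim\|\nabla B\| .
\end{equation}
Let $q\in H_{s'}$ and $Z\in H^1(-1,1)$. The function $b=-\alpha Z$, extended
by zero, lies in $H^{1/4}(\mathbb R)$. Take a cutoff $\eta(\rho)$ equal to
$1$ for $\rho\leq1/2$ and to $0$ for $\rho\geq1$. Define
$\Phi[q,Z]=\tilde\Phi+(0,\eta b/\rho)$, where
$\tilde\Phi=(\sigma,\tilde\omega)$ is fixed by
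\begin{equation}\label{def}
\ip{\tilde\Phi}{\cP B}=\ip{q}{B\cdot\nabla\gamma}
-\frac12\iint b\,(\eta B^\rho_z+\eta_\rho B^z)\,d\rho\,dz
\qquad\text{for all }B\in\cV_{-s'} .
\end{equation}
Lemma 2, (\ref{quarter}) and (\ref{bg2}) give
\begin{equation}\label{Phib}
\|\tilde\Phi\|_{s'}+\|\sqrt W\Phi[q,Z]\|_{s'}\lesssim\|q\|_{s'}+\|Z\|_{H^{1/4}} .
\end{equation}
Suppose in addition that $\cP B/\sqrt W$ is locally in $H$. Then
$B^z_\rho=B^\rho_z-2(\cP B)^{(2)}$ is integrable in $\rho$ with values in
$H^{-1/4}(-1,1)$, where $(2)$ labels the second component. So $B^z$ has a
trace $B^z|_0$ on the rod, and an integration by parts in $\rho$ yields
\begin{equation}\label{green}
\ip{\Phi[q,Z]}{\cP B}=\ip{q}{B\cdot\nabla\gamma}-\frac12\int\alpha Z\,B^z|_0\,dz .
\end{equation}
For $B$ supported in $\rho>0$ this is the weak form of (\ref{C}).

The region of large $r$ is controlled by comparison with flat space. Define
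$\Phi^0p$ by $\ip{\Phi^0p}{\cP B}=\ip{p}{B^\rho/\rho}$. The map $\Phi^0$ is
bounded on $H_{s'}$. Put $\cK^0(p)=\|p\|^2-\|\Phi^0p\|^2$.

\lem{3} For $p\in C_c^\infty(\mathbb R^3)$ we have $\cK^0(p)\geq0$ and
$\|p\|_{-s}^2\lesssim\|\nabla p\|^2+\cK^0(p)$.

\pf Let $B=\cP^{-1}\Phi^0p$ and
$L=(L^1,L^2)=(B^\rho_\rho-B^z_z,\ B^\rho_z+B^z_\rho)$. Equation (\ref{det})
with $\theta=\rho$ gives $\|\cP B\|^2=\|B^\rho/\rho\|^2+\frac14\|L\|^2$. Also
$\|\cP B\|^2=\ip{p}{B^\rho/\rho}$. Hence
\[
\cK^0(p)=\|p-B^\rho/\rho\|^2+\tfrac14\|L\|^2\geq0 .
\]
Next use (\ref{det}) with $\theta_\rho=(1+\rho)^{-2s}$, so that
$\theta\leq\rho$. Since $|L|^2\geq-2(B^\rho_\rho B^z_z-B^\rho_zB^z_\rho)$,
\[
\|L\|^2\geq2\iint\theta_\rho B^\rho(B^\rho_\rho-L^1)\,d\rho\,dz
=\iint\left[\frac{2s\,(B^\rho)^2}{(1+\rho)^{1+2s}}-2\theta_\rho B^\rho L^1\right]d\rho\,dz .
\]
Put $E^2=\|\nabla p\|^2+\cK^0(p)$ and $J=\|(1+\rho)^{-s}p\|$. The two
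displays bound the contribution of $\rho>1$ to $J^2$ by $C(E^2+EJ)$.
Poincar\'e's inequality on the discs $\rho<2$ then does the same for
$\rho<1$. Therefore $\|p\|_{-s}\lesssim J\lesssim E$. $\Box$

\medskip
Let $X$ be the completion of the pairs
$u=(p,Z)\in C_c^\infty(\mathbb R^3)\times H^1(-1,1)$ in the squared norm
$\|\nabla p\|^2+\cK^0(p)+\|Z\|^2_{H^1}$. Fix $\chi\in C_c^\infty(\mathbb R^3)$
equal to $1$ for $r\leq2$, and associate to $u$ the fields
\begin{equation}
q=p+\chi\Gamma_Z,\qquad v=q-\Gamma_Z,\qquad \Phi=\Phi[q,Z].
\end{equation}
By Lemma 3 and (\ref{Phib}), the maps $u\mapsto q,\tilde\Phi,\sqrt W\Phi$ are
continuous from $X$ to $H_{-s}$. Our potential and kinetic energies are the
quadratic forms
\begin{align}
\cU(u)&=\|\nabla v\|^2+\frac12\int\alpha Z_z^2\,dz
+\iint_{z\neq z'}\frac{(Z(z)-Z(z'))^2}{|z-z'|}\,dc(z)\,dc(z'),\label{U}\\
\cK(u)&=\ip{Wq}{q}-\ip{W\Phi}{\Phi}.\label{K}
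\end{align}

\lem{4} The forms $\cU$ and $\cK$ extend continuously to $X$. For a sequence
of values $\kappa\to\infty$ there is a $u\in X$, with $(q,Z)\neq0$, such that
\begin{equation}\label{null}
\cU(u,u')+\kappa^2\cK(u,u')=0\qquad\text{for all }u'\in X .
\end{equation}

\pf The norms $\|\chi\Gamma_Z\|_s$ and $\|\nabla((1-\chi)\Gamma_Z)\|$ are
bounded by $C\sup|Z|$. The double integral in (\ref{U}) is bounded by the
square of the $C^{1/4}$ H\"older norm of $Z$. These norms of $Z$, and its
$H^{1/4}$ norm, are compact relative to $H^1$. Thus
\[
\cU=\|\nabla p\|^2+\frac12\int(\alpha Z_z^2+Z^2)\,dz+\text{compact}.
\]
By Lemma 3 and Rellich's theorem, $u\mapsto p$ is compact from $X$ to
$H_{-1/2}$. Since $\nabla U=O(r^{-2})$, we have
$\|\Phi[p,0]-\Phi^0p\|_s\lesssim\|p\|_{s-1}$. Together with (\ref{Phib}),
this shows that $u\mapsto\sqrt W(\Phi-\Phi^0p)$ is compact from $X$ to $H_s$.
As $1-W=O(1/r)$, it follows that
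\[
\cK=\cK^0(p)+\ip{(1-W)\Phi^0p}{\Phi^0p}+\text{compact}.
\]
The middle term is bounded on $X$, and it is nonnegative by (\ref{bg2}). So,
for each $\kappa>0$, $\cU+\kappa^2\cK$ is the sum of a coercive and a compact
form. Its Morse index is therefore finite, and is constant on any interval of
$\kappa$ on which there is no null vector.

The expression (\ref{K}) is continuous in $(q,Z)\in H\times H^1$. At $q=0$ it
equals $-\|\sqrt W\Phi[0,Z]\|^2$. This is negative for $Z\neq0$, because
$\eta b/\rho\notin H$ cannot be cancelled by $\tilde\omega\in H$. On a space
of functions $Z$ of any finite dimension, choose $p\in C_c^\infty$ linear in
$Z$ and close to $-\chi\Gamma_Z$ in $H$. Then $\cK$ is negative definite on
the resulting subspace of $X$. Hence the Morse index tends to infinity with
$\kappa$, and null vectors $u\neq0$ exist for arbitrarily large $\kappa$.

If such a vector had $q=0$ and $Z=0$, then (\ref{null}) with $u'=u$ would
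reduce to $\kappa^2\|u\|_X^2=0$, which is impossible. $\Box$

\section{Time dependent solutions}\label{time}

From now on $u$ is one of these null vectors, and constants may depend on it.
We set $A=\kappa^2\cP^{-1}(W\Phi)\in\cV_{-s}$, so that (\ref{C}) and
(\ref{P}) hold and $f\in H_{-s}$.

\subsection{Boundary conditions}

\lem{5} We have $\Delta v=f$ in $\mathbb R^3$. In particular (\ref{Q}) holds,
and $v\in H^2_{\rm loc}$ is continuous. For every $Y\in H^1(-1,1)$,
\begin{equation}\label{BC}
\int\alpha\,(Z_zY_z+YA^z|_0)\,dz=4\int\hat q\,Y\,dc,\qquad
\hat q(z):=v(0,z)+\int_{z'\neq z}\frac{Z(z')-Z(z)}{|z-z'|}\,dc(z').
\end{equation}
The functions $Z_z$, $\hat q$ and $\int_0^zA^z|_0\,dz$ are bounded on $(-1,1)$.

\pf For $u'=(p',Y)$ with $p'\in C_c^\infty$, equation (\ref{green}) gives
\[
\kappa^2\cK(u,u')=\ip{f}{p'+\chi\Gamma_Y}+\frac12\int\alpha YA^z|_0\,dz .
\]
Taking $Y=0$ in (\ref{null}) we obtain $\Delta v=f$. Now take $p'=0$. Since
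$\Gamma_Y$ is the potential of the line measure $Ydc$, and
$\ip{\cdot}{\cdot}$ is $1/2\pi$ times the product of $L^2(\mathbb R^3)$,
Green's formula gives
\[
\ip{\Delta v}{\chi\Gamma_Y}-\ip{\nabla v}{\nabla((1-\chi)\Gamma_Y)}=-2\int vY\,dc .
\]
The double integral in $\cU(u,u')$ equals $-2\int(\hat q-v)Y\,dc$. This proves
(\ref{BC}), and hence, on the open rod,
\begin{equation}\label{BC2}
(\alpha Z_z)_z=\alpha A^z|_0-2\delta_z\hat q .
\end{equation}
By Hardy's inequality $\hat q\in L^2(-1,1)$, so the right side lies in
$H^{-1/4}(-1,1)$. Thus $Z_z\in H^{3/4}(-1,1)$ is bounded, and then so is
$\hat q$. For the last claim, divide (\ref{BC2}) by $\alpha$ and integrate.
$\Box$

\medskip
Condition (\ref{BC}) is exactly what the remaining Einstein equation requires.

\lem{6} $F=0$.

\pf Write the holomorphic function $F$ as its own average against a smooth
radial weight on a disc of radius $\rho/2$, and integrate $D\sigma$ by parts.
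The bounds on $A$, $\sigma$ and $q$ give $|F|\lesssim\rho^{-C}(1+r)^C$. They
also give $F=O(\rho^{s-1/2})$ as $\rho\to\infty$ at $z=0$. In particular $F$
has a distributional boundary value on the whole line $\rho=0$. If this value
is real, $F$ extends by reflection to an entire function
(\cite{hor}, Section 3.1). This function is tempered, hence a polynomial, and
hence zero.

It remains to prove that $\int Y\,{\rm Im}F\,dz\to0$ as $\rho\to0$, for every
$Y\in C_c^\infty(\mathbb R)$. Since the limit exists, it can be computed term
by term as the logarithmic mean
$\lim_{\varepsilon\to0}|\ln\varepsilon|^{-1}\int_\varepsilon^1(\cdots)\,d\rho/\rho$.
By the Cauchy-Schwarz inequality, a term $\rho w$ with $w$ locally in $H$ has
mean zero. Using the $z$ derivative of the first equation (\ref{C}), we find
\begin{multline}\label{ImF}
-{\rm Im}F=\left[\tfrac12\rho(A^\rho_z+A^z_\rho)+(1-\rho\nu_\rho)A^z-\rho\nu_zA^\rho\right]\\
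+\left[-\Omega_{zz}-\rho\sigma_{\rho z}\right]
+\left[2\rho(\gamma_zq_\rho-\gamma_{z\rho}q)\right].
\end{multline}

{\em First bracket.} By (\ref{bg1}), the functions $\rho\gamma_z$,
$\rho\nu_z$ and $1-\rho\nu_\rho+\alpha$ are $O(\rho^{1/2})$ in
$L^2_{\rm loc}(dz)$. In the same norm $A$ is $O(|\ln\rho|^{1/2})$. The
contribution is therefore $-\int\alpha YA^z|_0\,dz$.

{\em Second bracket.} The term $-\Omega_{zz}$ contributes
$\int\alpha ZY_{zz}\,dz$. The other term gives $\rho y_\rho$, where
$y=\int\sigma Y_z\,dz$. By (\ref{C}),
\[
\rho y_\rho-y=\int(\Omega Y_{zz}-2\rho\gamma_\rho vY_z-2\rho\gamma_\rho\Gamma_ZY_z)\,dz .
\]
The first two terms on the right are bounded; for the first, integrate the
second equation (\ref{C}). In the third, replacing $\rho\gamma_\rho$ by $a$
makes a bounded error, by (\ref{bg1}). Let $\bar a$ be the mean of the one
sided limits of $a$. Then $(\ln\rho)^{-1}\int aY_z\,dz/R'$ tends boundedly to
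$-2\bar a(z')Y_z(z')$. Since $d\alpha=-4\bar a\,dc$, we obtain
$\rho y_\rho-y=-\ln\rho\int ZY_z\,d\alpha+o(\ln\rho)$. Solving this equation
gives $y=\ln\rho\int ZY_z\,d\alpha+o(\ln\rho)$. The bracket therefore
contributes
\[
\int\alpha ZY_{zz}\,dz+\int ZY_z\,d\alpha=-\int\alpha Z_zY_z\,dz .
\]

{\em Third bracket.} Insert $q=v+\Gamma_Z$. Since $v\in H^2_{\rm loc}$,
$v_\rho$ is bounded in $L^2_{\rm loc}(dz)$. Also
$\rho\gamma_{z\rho}\to-2\,dc$ as measures. So $v$ contributes $4\int vY\,dc$.
The part involving $\Gamma_Z$ is
\[
2\iint(Z(z')-Z(z''))\left[\int\frac{Y(z)\,\rho^2}{R'\,R''^3}\,dz\right]dc(z')\,dc(z''),
\]
where $R''$ is the distance to $z''$. The inner integral is
$O(1/|z'-z''|)$ uniformly in $\rho$, and tends to $2Y(z'')/|z'-z''|$. By
dominated convergence the whole bracket contributes $4\int\hat qY\,dc$.

The three contributions add up to zero by (\ref{BC}). $\Box$

\subsection{Behavior at the singularity and on the axis}

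A {\em box} is a square $\{\rho<l,\ |z-z_0|<l\}$, $l\leq1/2$, whose closed
base avoids $z=\pm1$. Let $N$ be the sum of the $L^2$ norms of $q$ and
$\tilde\Phi$ and the $H^1$ norms of $v$ and $A$ on the corresponding cylinder
in $\mathbb R^3$. Over the rod, add the $H^1$ norm of $Z$ on the base.

\lem{7} On a box over the rod, $Z$ is smooth. The functions $q-Z\gamma_z$,
$\sigma-Z\nu_z$, $\Omega$ and $A$ are locally bounded up to the base, together
with all their derivatives under $\rho\partial_\rho$ and $\partial_z$, and
\begin{equation}\label{S}
\sigma-2\rho\gamma_\rho q\to-\alpha Z_z\qquad(\rho\to0).
\end{equation}
On a box over the axis, $q$, $\sigma$, $A^z$, $A^\rho/\rho$ and
$\Omega/\rho^2$ are smooth functions of $(\rho^2,z)$, and $\sigma=2q$ at
$\rho=0$. On smaller boxes each of these derivatives is bounded by $CN$, where
$C$ depends only on the boxes and on the coefficients of the equations.

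\pf {\em Derivatives in $z$.} Let $\cL^m$ consist of the functions with $m$
derivatives in $z$ in $L^2(\rho\,d\rho\,dz)$ on every smaller box. We show by
induction that
\[
v,\ \nabla v,\ A,\ \nabla A,\ \tilde\Phi\in\cL^m,\qquad Z\in H^{m+1}_{\rm loc} .
\]
This holds for $m=0$. The $z$ derivatives of $W$ and $\rho\gamma_\rho$ are
bounded. Those of $\gamma_z$ are $O(\ln\rho)$, which is harmless because
$\|w\ln\rho\|\lesssim\|w\|_{H^1}$ on a box. The part of $\Gamma_Z$ generated
away from a smaller box is harmonic there and controlled by $N$. The step
from $m$ to $m+1$ has four parts. Over the axis $b=0$, and part (b) is
omitted.

(a) We have $f\in\cL^m$, so $\nabla^2v\in\cL^m$. Hence
$v,\nabla v,q\in\cL^{m+1}$ and $v(0,\cdot)\in H^m_{\rm loc}$. The difference
quotient in (\ref{BC}) is an average of translates of $\pm Z_z$, so also
$\hat q\in H^m_{\rm loc}$.

(b) Let $B$ be $\partial_z^mA$ times a cutoff in $z$. By (\ref{P}) and
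(\ref{bg3}), $B^z_\rho=B^\rho_z+e$, with $\int\|e\|_{L^2(dz)}d\rho<\infty$.
Take the Fourier transform in $z$, with frequency $\xi$. Integrate from the
base, and average over $\rho\lesssim1/(1+|\xi|)$ with weight $\rho$. This
gives
\[
|\hat B^z(0,\xi)|\lesssim(1+|\xi|)\,\|\hat B^z\|_{L^2(\rho d\rho)}
+\|\hat B^\rho/\rho\|_{L^2(\rho d\rho)}+\int|\hat e|\,d\rho .
\]
Thus $A^z|_0\in H^m_{\rm loc}$, and (\ref{BC2}) gives $Z\in H^{m+2}_{\rm loc}$.

(c) For a cutoff $\psi$ supported in the box, apply (\ref{def}) to $\psi B$.
The result is
\[
\ip{\psi\tilde\Phi}{\cP B}=\ip{\psi(\rho\gamma_\rho q+\tfrac12b_z)}{B^\rho/\rho}+\ip{w}{B},
\qquad w\in\cL^m,
\]
and the coefficient of $B^\rho/\rho$ is in $\cL^{m+1}$. Take $m+1$ difference
quotients in $z$, leaving one of them on $B$ in the last term. Since $\cP$ is
an isomorphism that commutes with translations in $z$, we get
$\tilde\Phi\in\cL^{m+1}$.

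(d) Now $\cP(\psi A)\in\cL^{m+1}$, so $\nabla A\in\cL^{m+1}$ by Lemma 2. This
closes the induction.

{\em Dependence on $\rho$.} All $z$ derivatives of these fields are now in
$L^2(\rho\,d\rho)$, locally uniformly in $z$. Put $\hat\sigma=\sigma-Z\nu_z$,
with $Z=0$ over the axis. Since (\ref{tr}) solves (\ref{C}), the equations can
be written as
\begin{equation}\label{ode}
\begin{gathered}
\rho v_\rho=\int_0^\rho(f-v_{zz})\,\rho\,d\rho,\qquad
\Omega=b+\int_0^\rho(\sigma_z+2\gamma_zq)\,\rho\,d\rho,\\
\rho^2(\hat\sigma/\rho)_\rho=-\Omega_z+Z(1-\rho\nu_\rho)_z-2\rho\gamma_\rho(q-Z\gamma_z),\\
A^z_\rho=A^\rho_z-2\kappa^2W\Omega/\rho,\qquad
\rho^2A^\rho=\int_0^\rho(2\kappa^2W\sigma-A^z_z)\,\rho^2d\rho .
\end{gathered}
\end{equation}
The integration constants are fixed by the square integrability of $v_\rho$,
$\tilde\omega$ and $A$. The first line gives $v_\rho=O(1)$ and
$\Omega=b+O(\rho)$. Over the rod, the right side of the second line is then
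$\alpha Z_z-2a\hat q+O(\rho)$. So $\hat\sigma\to2a\hat q-\alpha Z_z$, which is
(\ref{S}) because $\nu_z=2\rho\gamma_\rho\gamma_z$. Over the axis the same
argument gives $\sigma-2q\to0$. The last line gives $A^z=O(1)$ and
$A^\rho=O(\rho)$. These bounds also hold for all $z$ derivatives. Repeated use
of (\ref{ode}) then bounds the derivatives under $\rho\partial_\rho$.

Over the axis, $W$, $\rho\gamma_\rho$ and $\gamma_z$ are smooth in
$(\rho^2,z)$. Suppose that $q,\sigma,A^z,A^\rho/\rho,\Omega/\rho^2$ and their
$z$ derivatives have $j$ bounded derivatives in $\rho^2$. This is true for
$j=0$. By (\ref{ode}) the same then holds for $q_\rho/\rho$ and
$A^z_\rho/\rho$. It holds for $\sigma_\rho/\rho$ by ${\rm Re}F=0$, once
$A^\rho_\rho$ is eliminated with (\ref{P}). So $q$, $A^z$ and $\sigma$ gain one
derivative. By (\ref{ode}), $\Omega/\rho^2$ and $A^\rho/\rho$ are averages of
these functions and their $z$ derivatives, so they gain one as well. $\Box$

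\medskip
The equations keep their form under a dilation by $1/R$ about an end of the
rod, with
\[
A\to RA,\qquad Z\to Z/R,\qquad \kappa\to R\kappa,
\]
and with $q,v,\sigma,\omega$ unchanged. The rescaled coefficients obey uniform
bounds as $R\to0$.

\lem{8} Near the end $z=\pm1$, subtract $Z(\pm1)$ times the solution
(\ref{tr}). The rescaled remainder obeys the bounds of Lemma 7, and the usual
interior bounds, uniformly as $R\to0$.

\pf Consider $z=1$, and let all symbols refer to the remainder. The solution
(\ref{tr}) satisfies the local equations with $v=0$ and $Z=1$, and
$We_z\in H^1_{\rm loc}$ by (\ref{bg1}) and (\ref{bg2}). So the remainder has
the same $v$, and it has $A\in H^1_{\rm loc}$, $Z(1)=0$ and $F=0$. We must show
that the rescaled norm $N$ is $O(1)$.

Write $[w]_j$ for the $L^j$ mean of $w$ over the spherical shell
$R/4<R_+<4R$. By Lemma 5, $Z$ is Lipschitz and $v$ is bounded. The embedding
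$H^1\subset L^6$ gives
$[\nabla v]_2+[A]_2+R[\nabla A]_2\lesssim R^{-1/2}$. Near $z=1$ the measure
$Zdc$ has a Lipschitz density that vanishes for $z\geq1$. Hence
\[
|\Gamma_Z|\lesssim1+R_+|\ln\rho|,\qquad |\partial_z\Gamma_Z|\lesssim|\ln\rho|,\qquad
|\rho\,\partial_\rho\Gamma_Z|\lesssim R_+ .
\]
This bounds every term of $N$ except $\tilde\Phi$. From $F=0$,
\[
|\nabla\sigma|\lesssim\rho|\nabla A|+|A|+|\nabla q|,\qquad
|\sigma_z|\lesssim\rho|\nabla A|+|A|+|q_z|+|\gamma_z\,\rho q_\rho| .
\]
The first inequality gives $[\nabla\sigma]_{3/2}\lesssim R^{-1/2}$. By the
Sobolev-Poincar\'e inequality, $\sigma$ differs from its average over the
shell by $O(R^{1/2})$ in the $L^2$ mean. Summing over dyadic $R$ gives
$[\sigma]_2=O(1)$. The second inequality shows that $\sigma_z+2\gamma_zq$ has
$L^2$ norm $O(R^{1/2})$ on the ball $R_+<4R$. The formula for $\Omega$ in
(\ref{ode}) then gives $[\tilde\omega]_2=O(1)$. $\Box$

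\section{Unstable solutions}\label{us}

We measure tensors by their components in a static orthonormal frame. Near the
singularity the natural length is $\varrho=e^{k-U}\dd$, and the background
obeys $|\nabla_g^m{\rm Riem}|\lesssim\varrho^{-2-m}$, where $\nabla_g$ is its
covariant derivative. The curvature is indeed of order $\varrho^{-2}$ at each
interior point of the rod. There the metric approaches a curved Kasner form,
with exponents proportional to $(\delta,\,1-\delta,\,\delta^2-\delta)$.

\medskip\noindent{\em Theorem:} Let $g$ be the Weyl metric
(\ref{weyl})-(\ref{Uk}) for any smooth negative $\delta$. There is a sequence
$\kappa_j\to+\infty$ such that, for each $\kappa=\kappa_j$, the linearized
vacuum equations have an axially symmetric solution $h\propto e^{\kappa t}$
with the following properties.

(i) $h$ is smooth on the whole spacetime, including the axis.

(ii) $|\nabla_g^mh|\leq C_m\,e^{\kappa t}\varrho^{-m}$ for $r\leq3$ and all
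$m\geq0$.

(iii) At fixed $t$, $h$ and its derivatives decay exponentially as $r\to\infty$.

(iv) There is no smooth vector field $V$ with $h=\pounds_Vg$.

\pf Lemmas 1, 4, 5 and 6 provide a solution (\ref{pert}) for each $\kappa_j$.
With $n=0$ it is smooth on the axis by Lemma 7, where $\sigma=2q$ is the
condition that excludes a conical singularity. We now change the gauge twice.

{\em Near the singularity.} The circular arcs $R_-/R_+={\rm const}$, together
with the line $z=0$, foliate the half plane. Each arc leaves the open rod
orthogonally and ends orthogonally on the axis. For $r\leq4$, extend $Z$ to a
function $\tilde Z$ that is constant on the arcs. Define $n$ by
$n=\int_0^zA^z|_0\,dz$ on the rod, and by requiring that $A-\nabla n$ be
orthogonal to the arcs. Both functions are smooth on the axis.

By Lemmas 7 and 8 and (\ref{tr}), $|A|\lesssim1/R$ and
$|\omega|\lesssim1/\dd$. The arcs have length $O(R)$, so $n$ is bounded, by
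Lemma 5. The vector $A-\nabla n$ vanishes on the rod, and its curl is
$2\kappa^2W\omega$. Integrating along an arc from the rod, with arc length
$l$, we get
\[
|A-\nabla n|\lesssim\int\frac{W}{\dd}\,dl\lesssim W .
\]
The last step holds because $W$ vanishes like $\rho^{2\alpha}$ at the rod,
with $\alpha>0$, and varies by bounded factors along the rest of the arc.

Use this $n$ in (\ref{pert}), and subtract the Lie derivative of $g$ along
$e^{\kappa t}\tilde Z\partial_z$. Cut off $n$ and $\tilde Z$ between $r=3$ and
$r=4$. The frame components of the result are $e^{\kappa t}$ times constant
linear combinations of
\[
n,\qquad q-\tilde Z\gamma_z,\qquad \sigma-\tilde Z\nu_z,\qquad \nabla\tilde Z,\qquad
\frac{A-\nabla n}{\sqrt W},\qquad \tilde Z\sqrt W .
\]
Over the rod $\tilde Z-Z=O(\rho^2/R)$, and near the ends
$\tilde Z-Z(\pm1)=O(R)$. By Lemmas 7 and 8, all the displayed quantities are
therefore bounded. The same lemmas allow differentiation under the integrals
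along the arcs, and show that these quantities stay bounded under repeated
application of $\dd\nabla$. Multiplied by $\varrho$, the frame vectors in the
$t,\rho,z$ directions are $\dd\sqrt W\partial_t$, $\dd\partial_\rho$ and
$\dd\partial_z$. Multiplied by $\varrho$, the connection coefficients are
bounded with all such derivatives, provided a Cartesian frame is used near the
axis. This proves (i) and (ii).

{\em Near infinity.} Lemma 7 and interior estimates, on boxes of fixed size,
show that $h$ and its derivatives grow at most like a fixed power of $r$. On
Cartesian components proportional to $e^{\kappa t}$, both the vector wave
operator and the Lichnerowicz wave operator have the form
$\Delta-\kappa^2+{\cal E}$. Here ${\cal E}$ is of second order, with
coefficients that tend to zero at infinity. By the decay of the Yukawa kernel,
$\Delta-\kappa^2:H^2\to L^2$ is invertible with any polynomial weight, and
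with the weight $e^{\kappa r/2}$. For a given polynomial weight and for the
exponential one, this remains true after adding ${\cal E}$ cut off to
sufficiently large $r$.

We can thus solve $\Box_gV={\rm div}_g(h-\frac12g\,{\rm tr}_gh)$ for large
$r$, with $V\propto e^{\kappa t}$ axially symmetric and polynomially bounded.
Then $h-\pounds_Vg$ is in harmonic gauge and satisfies the Lichnerowicz
equation there. After a cutoff, it satisfies this equation with a compactly
supported source. Uniqueness for the polynomial weight and existence for the
exponential weight show that it decays exponentially. So do its derivatives,
by elliptic regularity. Cutting off $V$ to large $r$ gives (iii) without
affecting (i) and (ii).

{\em The mode is not pure gauge.} Suppose that it is. Then so is (\ref{pert})
with $n=0$. Average its generator over $\phi$, and let $\zeta$ be the
$(\rho,z)$ part at $t=0$. The slice metric changes conformally, so
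$\zeta^\rho+i\zeta^z$ is holomorphic in $\rho+iz$. Moreover
$q=\zeta\cdot\nabla\gamma$ and $\sigma=\zeta^z_z+\zeta\cdot\nabla\nu$. By
(\ref{bgeq}) these relations give
\begin{equation}\label{gauge}
\zeta^\rho=\frac{q-\zeta^z\gamma_z}{\gamma_\rho},\qquad
\zeta^z_z=\sigma-2\rho\gamma_\rho q+\rho|\nabla\gamma|^2\zeta^\rho,\qquad
\zeta^z_\rho=-\zeta^\rho_z .
\end{equation}
Eliminating $\zeta^\rho$, we obtain a linear system
$\nabla\zeta^z=\zeta^z\Theta_1+\Theta_2$. The coefficient $\Theta_1$ is
$O(1/R)$ at the ends and $O(1/r)$ at infinity, and $\Theta_2$ is polynomially
bounded in $1/R$ and $r$. Both statements hold up to integrable powers of
$\ln(\rho/R)$ at the rod. Apply Gronwall's lemma along a ray and then along
circles. It shows that $\zeta$ is locally bounded up to $\rho=0$, $z\neq\pm1$,
and grows at most polynomially at the ends and at infinity. Also
$\zeta^\rho\to0$ as $\rho\to0$, because $\gamma_\rho\geq1/\rho$. By
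reflection, $\zeta^\rho+i\zeta^z$ is a rational function with poles at most at
the ends.

On the open rod $\zeta^\rho/\rho\to\zeta^z_z$. So (\ref{S}) and the second
equation (\ref{gauge}) give $\zeta^z_z=Z_z$ there. Since $Z_z$ is bounded,
there are no poles, and $\zeta$ is a polynomial. If its degree were $j\geq1$,
then $q$ would have a nonzero leading term homogeneous of degree $j-1$,
contrary to $q\in H_{-s}$. Hence $\zeta=\lambda e_z$ with $\lambda$ constant.
By (\ref{C}), and since $\Omega=0$ on the axis, $(q,\sigma,\Omega)$ is
$\lambda$ times its value in (\ref{tr}). Lemma 2 then gives
$A=\lambda\kappa^2(W-1)e_z$, and (\ref{Q}) becomes
$\lambda\kappa^2\gamma_z=0$. Thus $\lambda=0$, so $q=0$ and $Z=0$. This
contradicts Lemma 4. $\Box$

\medskip
By (ii) and (iii), at a given time $\epsilon h$ can be made uniformly as small
as we please compared with $g$. The first order change of
$\nabla_g^m{\rm Riem}$ is $O(\epsilon e^{\kappa t}\varrho^{-2-m})$. A
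polynomial curvature invariant of dimension $({\rm length})^{-j}$, algebraic or
differential, therefore changes by $O(\epsilon e^{\kappa t}\varrho^{-j})$. So
the perturbation does not make the singularity stronger.

\section{Comparison with previous results}\label{comp}

The requirement that a perturbation be uniformly small relative to the
background is the one adopted in \cite{gd}. For $\delta=-1$ that work gives
more detail than our theorem, since it finds the modes in closed form, with
$\kappa=(\ell-1)\ell(\ell+1)(\ell+2)/(12|M|)$ for mass $M$. These modes are
algebraically special \cite{cc}, and the extensions in \cite{cc,dgp,kerr} are
to other separable backgrounds of Petrov type D. The theorem shows that
neither feature is needed for the instability, or for the unbounded growth
rates. The axially symmetric zero modes of \cite{gd} that decay at infinity
are the linearizations of $\delta=-1+\epsilon P_\ell$. For the corresponding
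exact metrics, and for any finite sum of multipoles that keeps $\delta$
negative, we have proved the instability anticipated there, while retaining the
strict boundary condition.

The closest result for a line singularity is Gleiser's \cite{lc}. It concerns
the Levi-Civita metric of an infinite uniform line of positive mass, which is
not asymptotically flat. There the $z$ dependence separates, and a negative
eigenvalue is found numerically and extended in the mass parameter by a
continuity argument.

The reduction to $2+1$ dimensions is due to Geroch and Moncrief \cite{red}.
Maximal-isothermal and Weyl-Papapetrou gauges have been used to construct
positive energies for axially symmetric perturbations of Kerr black holes
\cite{dain,gud}. Splitting $q$ into a regular part and a singular potential
follows the usual treatment of singular perturbations of the Laplacian
\cite{teta}. The ingredients particular to our problem are the displacement
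$Z$, its boundary condition (\ref{BC}), and the indefinite form (\ref{K}).

For static black holes, Prabhu and Wald \cite{pw} showed that the kinetic
energy is positive, so that growth must come from negative potential energy.
Here the roles can be reversed. For constant $\delta$, the last term of
(\ref{U}) is
$-\frac14\delta^2(Z(1)-Z(-1))^2\geq-\frac12\delta^2\int Z_z^2\,dz$. Hence
\[
\cU\geq\|\nabla v\|^2+|\delta|\int Z_z^2\,dz\geq0 .
\]
The negative mass Schwarzschild and Zipoy-Voorhees modes obtained here
therefore grow because $\cK$ takes negative values.

\section{Comments and conclusions}\label{cc}

We have proved that the instability of the negative mass Schwarzschild
singularity is shared by every Weyl spacetime generated by a finite rod of
smooth negative density, however far from spherical symmetry it is. Since
$\kappa_j\to\infty$, there is no shortest time scale for the instability. In
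any norm on initial data that is finite on these modes, a linear evolution that
admits them is unbounded for every $t>0$.

The proof gives the existence of the growth rates but not their values. It
does not address the completeness of the modes or the nonlinear evolution. The
sign of the density enters through (\ref{bg2}) and $\alpha>0$, so rods of
positive or sign changing density are not covered. Within the negative mass
family, the result supports cosmic censorship: no choice of the density
profile produces a linearly stable equilibrium.

\end{document}
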